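\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Sys}{\operatorname{Sys}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Unip}{\operatorname{Unip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cosystolic expansion of the Kaufman--Oppenheim complexes\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman and Oppenheim proved that the $2$-skeletons of their $3$-dimensional coset complexes over $\F_q[t]$ are cosystolic expanders over $\F_2$ when $q$ is odd and large. We prove the conjectured extension to all dimensions. For every $n\geq 3$ and every finite abelian group $\Lambda$, the $(n-1)$-skeletons of the $n$-dimensional complexes are cosystolic expanders over $\Lambda$ whenever $q$ is large and prime to $|\Lambda|$.

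This follows from a general result: for coset complexes of unipotent groups of bounded complexity, local spectral expansion implies coboundary expansion in all degrees, over coefficients prime to the characteristic. The same result applies to the Chevalley coset complexes of O'Donnell and Pratt in every rank at least $3$.

We also show that coprimality is necessary. If the characteristic divides $|\Lambda|$, then the links have cohomology below the top degree for $n\geq5$, and cosystolic expansion fails for $n\geq15$.
\end{abstract}

\section{Introduction}

Cosystolic expansion is a high dimensional form of edge expansion which implies the topological overlapping property. In general it does not follow from spectral expansion, and few bounded degree families are known to have it.

Kaufman and Oppenheim \cite{KO1} constructed bounded degree spectral expanders of every dimension $n$ from elementary matrices over $\F_q[t]$. In \cite{KO2} they showed that for $n=3$ the $2$-skeletons of these complexes are cosystolic expanders. Their argument uses group presentations, and so it reaches only cochains of degree at most one. The later results on these complexes in \cite{KOW,OS2} concern the same degrees. The extension to higher dimensions is recorded as a conjecture in \cite[Section 1.2]{KOW}. In this paper we prove it.

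\begin{theorem}[Informal, see Theorems \ref{main2} and \ref{main3}]
For every $n\geq3$ and every large odd prime power $q$, the $(n-1)$-skeletons of the $n$-dimensional complexes of \cite{KO1} are bounded degree cosystolic expanders over $\F_2$, and topological expanders. For $n\geq15$ and $q$ even they are not cosystolic expanders over $\F_2$.
\end{theorem}

Cosystolic expanders of every dimension were previously obtained from quotients of affine buildings by Evra and Kaufman \cite{EK}, and from Kac--Moody--Steinberg complexes of classical type by Oppenheim and Valentiner-Branth \cite{OV}. The latter complexes were recently used to construct bounded degree coboundary expanders over $\F_2$ in every dimension \cite{OAI}. In these works the links are spherical buildings or their opposition complexes, and have no integral homology below the top degree. We show that this is false for the links of \cite{KO1}. Hence a proof for these links has to make use of the coefficients. O'Donnell and Singer \cite{OS1} met a similar difficulty in degree one. They proved cosystolic expansion over $\F_2$ for the Chevalley complexes of type $B_3$, with $q$ a large power of $5$, starting from a computer calculation.

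\paragraph*{Coboundary expansion of the links.}
As in \cite{Gro,LMM,KO2}, we use symmetry to reduce coboundary expansion to a bound on the cone radius. We obtain this bound by compactness: it suffices that an ultraproduct of the links has no cohomology below the top degree. This is a question about linear relations between functions on a unipotent group, each invariant under some subgroup. We show that the only such relations are the evident ones.

The main step is an elimination procedure modelled on the PET induction of Bergelson \cite{Ber} and its nilpotent version \cite{Lei}. For abelian groups, related questions appear in the work of Austin on zero-sum tuples \cite{Aus} and of Tao and Ziegler on concatenation \cite{TZ}.

\paragraph*{The defining characteristic.}
A computation in group cohomology shows that the $4$-dimensional link has mod $p$ homology in degree at most $3$. Coning turns the dual class into a cocycle of bounded support in the global complex. We show that this cocycle is not a coboundary by summing a chain over a suitable $p$-subgroup.

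\subsection{Coboundary and cosystolic expansion}

Let $X$ be a finite pure $d$-dimensional simplicial complex. We write $X(k)$ for its set of $k$-faces and $X_\tau$ for the link of a face $\tau$, and we call the $d$-faces \emph{facets}. All chain and cochain complexes of $X$ are augmented by $X(-1)=\{\emptyset\}$. The weight of $\tau\in X(k)$ is
\[
w(\tau)=\frac{|\{\sigma\in X(d):\tau\subseteq\sigma\}|}{\binom{d+1}{k+1}|X(d)|}.
\]
For a cochain $\phi$ with values in an abelian group $\Lambda$, let $\|\phi\|$ be the total weight of its support. Writing $B^k\subseteq Z^k$ for the coboundaries and cocycles, put
\[
\Exp^k_b(X;\Lambda)=\min_{\phi\notin B^k}\frac{\|d\phi\|}{\min_{\psi\in B^k}\|\phi-\psi\|},
\qquad
\Sys^k(X;\Lambda)=\min_{\phi\in Z^k\setminus B^k}\|\phi\|.
\]
Define $\Exp^k_z$ like $\Exp_b^k$, with $Z^k$ in place of $B^k$.

\begin{definition}
The complex $X$ is an \emph{$\varepsilon$-coboundary expander over $\Lambda$} if $\Exp_b^k\geq\varepsilon$ for all $0\leq k<d$. It is an \emph{$(\varepsilon,\mu)$-cosystolic expander over $\Lambda$} if $\Exp_z^k\geq\varepsilon$ and $\Sys^k\geq\mu$ for all $0\leq k<d$. It is a \emph{$\lambda$-local spectral expander} if every link of dimension at least $1$, including $X$ itself, is connected and the weighted random walk on its $1$-skeleton has second eigenvalue at most $\lambda$.
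\end{definition}

Skeletons carry the weights of $X$. In our examples all faces of codimension one lie in the same number of facets, so for the codimension one skeleton these are its own weights.

The following criterion is due to Evra and Kaufman \cite{EK} over $\F_2$, and to Kaufman and Mass \cite{KM} and Dikstein and Dinur \cite{DD} in general. See \cite[Section 2.3]{OV} for this formulation.

\begin{theorem}[Local to global criterion]\label{criterion}
Let $n\geq3$, let $\varepsilon'>0$, and let $\Lambda$ be a finite abelian group. There are $\lambda,\varepsilon,\mu>0$ with the following property. If $X$ is an $n$-dimensional $\lambda$-local spectral expander and the links of its non-empty faces are $\varepsilon'$-coboundary expanders over $\Lambda$, then its $(n-1)$-skeleton is an $(\varepsilon,\mu)$-cosystolic expander over $\Lambda$.
\end{theorem}

\subsection{Coboundary expansion for unipotent complexes}

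A pure complex is \emph{partite} with type set $I$ if its vertices have types in $I$ and each facet has exactly one vertex of each type. The \emph{cotype} of a face is the set of types it misses. We orient faces by a fixed ordering of $I$, and all our group actions preserve types. Let $\Unip_D(F)$ be the group of upper unitriangular $D\times D$ matrices over a field $F$.

\begin{definition}[Unipotent complex]
A partite complex $X$ with $|I|\leq D$ is \emph{$D$-unipotent over $\F_q$} if some group $K\leq\Unip_D(\F_q)$ acts on it simply transitively on facets, and there is a facet $\sigma_0$ with the following property. For each $i\in I$, the stabilizer $U_i$ of the face of $\sigma_0$ of cotype $\{i\}$ is the image of a polynomial map $\F_q^D\to\Unip_D(\F_q)$ of degree at most $D$.
\end{definition}

Links of $D$-unipotent complexes are $D$-unipotent. For $J\subseteq I$ we write $K_J=\langle U_j:j\in J\rangle$. If all links of dimension at least $1$ are connected, then any two facets containing a given face are joined by a gallery of facets containing it. In that case $K_J$ is the stabilizer of the face of $\sigma_0$ of cotype $J$, and the faces of cotype $J$ correspond to the cosets $K/K_J$.

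\begin{theorem}[From spectral to coboundary expansion]\label{general}
For all positive integers $D,m$ there are $q_0,\lambda,\varepsilon>0$ such that the following holds. Let $q\geq q_0$ be a prime power with $\gcd(q,m)=1$, and let $X$ be a $\lambda$-local spectral expander which is $D$-unipotent over $\F_q$. Then $X$ is an $\varepsilon$-coboundary expander over every abelian group $\Lambda$ with $m\Lambda=0$.
\end{theorem}

\subsection{The Kaufman--Oppenheim construction}\label{construction}

Let $n\geq3$ and $s>n+1$, and let $q$ be a power of the prime $p$. We index rows and columns by $I=\{0,\dots,n\}$, read modulo $n+1$, and write $E_{a,b}$ for the matrix units. Put
\[
U_i=\{1+(a+bt)E_{i-1,i}:a,b\in\F_q\}\leq \mathrm{SL}_{n+1}(\F_q[t]/(t^s)),\qquad K_J=\langle U_j:j\in J\rangle,
\]
and $G^{(s)}=K_I$. The complex $X^{(s)}_{n,q}$ has facets $\{gK_{I\setminus\{i\}}:i\in I\}$, where $g\in G^{(s)}$. We denote its $(n-1)$-skeleton by $Y^{(s)}_{n,q}$. We use the following facts from \cite{KO1}.
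\begin{enumerate}
\item The group $G^{(s)}$ acts simply transitively on facets, and the face of cotype $J$ of the base facet has stabilizer $K_J$.
\item The degree is bounded independently of $s$, and $|G^{(s)}|\to\infty$ as $s\to\infty$.
\item For $q>n^2$, the complex is a $\frac1{\sqrt q-n}$-local spectral expander.
\item The group $K_{\{1,\dots,n\}}$ consists of the upper unitriangular matrices whose $(a,b)$ entry has degree at most $b-a$. Every vertex link is isomorphic to the link $L_{n,q}$ of the vertex $K_{\{1,\dots,n\}}$. This link has dimension $n-1$ and does not depend on $s$.
\end{enumerate}

\subsection{New coboundary and cosystolic expanders}

\begin{theorem}[First Main Theorem: the links]\label{main1}
Let $n\geq3$ and let $\Lambda$ be a finite abelian group. There are $q_0,\varepsilon>0$ such that for every prime power $q\geq q_0$ prime to $|\Lambda|$, the complex $L_{n,q}$ and all its links are $\varepsilon$-coboundary expanders over $\Lambda$.
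\end{theorem}

\begin{theorem}[Second Main Theorem: cosystolic expansion]\label{main2}
Let $n\geq3$ and let $\Lambda$ be a finite abelian group. There are $q_0,\varepsilon,\mu>0$ such that for every prime power $q\geq q_0$ prime to $|\Lambda|$ and every $s>n+1$, the complex $Y^{(s)}_{n,q}$ is an $(\varepsilon,\mu)$-cosystolic expander over $\Lambda$.
\end{theorem}

\begin{theorem}[Third Main Theorem: coprimality is necessary]\label{main3}
Let $q$ be a power of $p$, and let $\Lambda$ be an abelian group with a direct summand $\Z/p^e$, where $1<p^e\leq q$.
\begin{enumerate}
\item If $n\geq5$, then $\widetilde H^k(L_{n,q};\Lambda)\neq0$ for some $k\leq n-2$.
\item If $r\geq1$ and $n\geq\max\{5r+5,\,6r-1\}$, then there is $k\leq n-r$ such that $\Sys^k(X^{(s)}_{n,q};\Lambda)\to0$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{main2} and the case $r=2$ of Theorem \ref{main3} give an exact criterion.

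\begin{corollary}
Let $n\geq15$, let $\Lambda$ be a finite abelian group, and let $q$ be large in terms of $n$ and $\Lambda$. Then $\{Y^{(s)}_{n,q}\}_s$ is a family of bounded degree cosystolic expanders over $\Lambda$ if and only if $\gcd(q,|\Lambda|)=1$.
\end{corollary}

The constants in Theorems \ref{general}, \ref{main1} and \ref{main2} come from compactness and are not explicit. We do not claim that the threshold $15$ is optimal.

\subsection{Organization of the paper}
Section \ref{cones} reduces uniform coboundary expansion to vanishing of cohomology in an ultraproduct. Section \ref{invariant} describes the relations between invariant functions on a unipotent group. Theorems \ref{general} and \ref{main1} are proved in Section \ref{cobound}. Section \ref{cosys} contains Theorem \ref{main2} and its analogue for Chevalley groups. Section \ref{failure}, which is independent of Sections \ref{cones}--\ref{cosys}, proves Theorem \ref{main3}.

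\section{Bounding the cone radius by compactness}\label{cones}

In this section chains have coefficients in $\Z/m$, and the \emph{size} of a chain is the number of faces in its support. A \emph{cone function of radius at most $R$} on a $d$-dimensional complex is a family of linear maps $\Cone:C_k\to C_{k+1}$, for $-1\leq k<d$, such that $\partial\Cone+\Cone\partial=\mathrm{id}$ and the image of each face has size at most $R$. The first lemma is the symmetry argument of \cite[Section 3]{KO2}, which we repeat for general coefficients.

\begin{lemma}\label{averaging}
Let $X$ be a finite partite $d$-dimensional complex with a group $K$ acting transitively on its facets. If $X$ has a cone function of radius at most $R$, then it is a $(2^{d+1}R)^{-1}$-coboundary expander over every $\Lambda$ with $m\Lambda=0$.
\end{lemma}

\begin{proof}
We may assume that $K$ is finite. For $g\in K$ put $(\iota_g\psi)(\tau)=\psi(g\Cone(g^{-1}\tau))$. For a $k$-cochain $\phi$ with $k<d$ we have $\phi-d\iota_g\phi=\iota_gd\phi$. Choose $g$ uniformly. For a $(k+1)$-face $\eta$, the face $g\eta$ is uniform among the faces of the same cotype. These have equal weights, with sum $\binom{d+1}{k+2}^{-1}$. Hence
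\[
\mathbb E_g\|\iota_gd\phi\|\leq\sum_{\tau\in X(k)}w(\tau)\sum_{\eta\in\supp\Cone(\tau)}\Pr_g[g\eta\in\supp d\phi]\leq R\binom{d+1}{k+2}\|d\phi\|.\qedhere
\]
\end{proof}

Fix a non-principal ultrafilter on $\mathbb N$. The phrase ``almost all $\nu$'' refers to this ultrafilter. The ultraproduct $X^*$ of $d$-dimensional complexes $X_\nu$ is the $d$-dimensional complex whose set of $k$-faces is the ultraproduct of the sets $X_\nu(k)$. We use its ordinary simplicial (co)homology, so chains are finite and cochains are arbitrary functions.

\begin{lemma}\label{compactness}
Suppose that $\widetilde H^k(X^*;\F_\ell)=0$ for all $k<d$ and all primes $\ell\mid m$. Then there is $R$ such that almost all $X_\nu$ have a cone function of radius at most $R$.
\end{lemma}

\begin{proof}
By duality over $\F_\ell$ and the long exact coefficient sequences, $\widetilde H_k(X^*;\Z/m)=0$ for $k<d$. Fix $k<d$ and $N$. Among the $k$-cycles of size at most $N$ in $X_\nu$, choose one, $z_\nu$, whose smallest filling is largest. Here a cycle with no filling counts as having an infinite one.

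Since $\Z/m$ is finite, the $z_\nu$ define a cycle of size at most $N$ in $X^*$. It bounds a chain of some finite size $N'$. By \L o\'s's theorem, $z_\nu$ bounds a chain of size at most $N'$ for almost all $\nu$. By the choice of $z_\nu$, so does every $k$-cycle of size at most $N$ in $X_\nu$.

Now let $\Cone(\emptyset)$ be a vertex and proceed by induction on $k$. If $\Cone$ has radius at most $R_{k-1}$ in degree $k-1$, then for every $k$-face $\tau$ the chain $\tau-\Cone(\partial\tau)$ is a cycle of size at most $N=1+(k+1)R_{k-1}$. Let $\Cone(\tau)$ be a filling of size at most $R_k=N'$.
\end{proof}

\section{Sums of invariant functions on unipotent groups}\label{invariant}

Let $F$ be an ultraproduct of finite fields $\F_{q_\nu}$ with $q_\nu\to\infty$, and let $\ell$ be a prime dividing none of the $q_\nu$. The characteristic of $F$ is either $0$ or a prime $p\neq\ell$. Put $\Gamma=\Unip_D(F)$, with lower central series $\Gamma=\Gamma_1\geq\dots\geq\Gamma_D=1$.

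\subsection{Connected subgroups and their invariant functions}

We give $\Gamma$ the Zariski topology, and call a subgroup \emph{connected} if it is closed and irreducible. A subset $Y\subseteq\Gamma$ is \emph{internal} if it is an ultraproduct of subsets $Y_\nu\subseteq\Unip_D(\F_{q_\nu})$. Sets definable with parameters in the language of rings are internal. This includes closed sets and images of polynomial maps.

We use the theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}: if $Y$ is non-empty and definable, and its Zariski closure has algebraic dimension $e$, then for some $C$ and almost all $\nu$,
\begin{equation}\label{count}
C^{-1}q_\nu^e\leq|Y_\nu|\leq Cq_\nu^e.
\end{equation}

\begin{lemma}\label{generation}
Let $H_1,\dots,H_r\leq\Gamma$ be definable and irreducible, and let $H=\langle H_1,\dots,H_r\rangle$. Then $H$ is the ultraproduct of the groups $\langle H_{1,\nu},\dots,H_{r,\nu}\rangle$, its closure $\overline H$ is connected, and $[\overline H:H]<\infty$.
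\end{lemma}

\begin{proof}
The set $Y=H_1\cdots H_rH_r\cdots H_1$ is definable, irreducible and symmetric, and contains $1$. The closures of its powers form an increasing chain of irreducible sets. So they stabilize at some $W=\overline{Y^a}$, which is a connected subgroup equal to $\overline H$. By \eqref{count} there is $c>0$ with $|Y_\nu^a|\geq c|W_\nu|$ for almost all $\nu$.

In a finite group, a symmetric set $A\ni1$ of density at least $c$ satisfies $\langle A\rangle=A^{\lceil3/c\rceil}$, because the translates of $A$ at every third vertex of a geodesic are disjoint. Thus $H$ is a fixed power of $Y$, and its index in $W$ is at most $1/c$.
\end{proof}

For connected $W,W'$, we write $W\vee W'$ for the connected group $\overline{\langle W,W'\rangle}$.

\begin{lemma}\label{generic}
Let $P$ be connected and let $T\leq P$ be internal of finite index. Then $T$ is not covered by finitely many proper closed subsets of $P$ together with finitely many cosets of internal subgroups of infinite index in $P$.
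\end{lemma}

\begin{proof}
The density of $T_\nu$ in $P_\nu$ is $1/[P:T]$. The density of each of the other sets tends to zero along the ultrafilter. For the closed sets this follows from \eqref{count}.
\end{proof}

Let $V$ be the space of \emph{all} functions $\Gamma\to\F_\ell$, with the action $(gf)(x)=f(xg)$, and let $V^H$ be the subspace fixed by $H$. For connected $W$, put
\[
V[W]=\{f\in V: f\text{ is fixed by an internal subgroup of finite index in }W\}.
\]
Then $gV[W]=V[gWg^{-1}]$, and $V[W']\subseteq V[W]$ when $W\leq W'$.

In characteristic $0$, every closed subgroup of $\Gamma$ is the exponential of a Lie subalgebra. It is therefore connected and divisible, and has no proper subgroup of finite index. Thus $V[W]=V^W$. In characteristic $p$, the finite quotients of $W$ are $p$-groups. In both cases $V[W]$ is a semisimple $W$-module, and we write
\[
V[W]=\bigoplus_\rho V[W,\rho]
\]
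for its isotypic decomposition. Here $\rho$ runs over the irreducible $\F_\ell$-representations of $W$ whose kernels are internal and of finite index.

The main result of this section is a distributive law for these spaces.

\begin{theorem}\label{distributive}
For all connected subgroups $W_0,\dots,W_r$ of $\Gamma$,
\begin{equation}\label{dist}
V[W_0]\cap\sum_{j=1}^rV[W_j]=\sum_{j=1}^rV[W_0\vee W_j].
\end{equation}
\end{theorem}

\subsection{The elimination procedure}

Applying $1-h$, for a suitable $h\in P$, removes from a relation a term in $V[P]$, but it doubles the other terms. The next lemma shows that the order of removal can be chosen so that the process ends.

Consider the following game. A position is a finite set $\mathcal A$ of subgroups of $\Gamma$. We choose a \emph{pivot} $P\in\mathcal A$, an opponent chooses $h\in P$, and the new position is
\[
\{H,\ hHh^{-1}:H\in\mathcal A,\ H\neq P\}.
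\]

\begin{lemma}\label{game}
From any position we can reach the empty position in finitely many moves, whatever the opponent does.
\end{lemma}

\begin{proof}
Write $H\sim_bH'$ if $H\Gamma_b=H'\Gamma_b$. For $h\in P$ we have two facts. First, $hHh^{-1}\sim_bP$ if and only if $H\sim_bP$. Second, if $b<D$ and $H\sim_bP$, then $hHh^{-1}\sim_{b+1}H$. Indeed, $h=\gamma h'$ with $\gamma\in\Gamma_b$ and $h'\in H$, and $\gamma$ is central modulo $\Gamma_{b+1}$.

We claim that any $\sim_b$-class $\mathcal C$ can be emptied using only pivots in $\mathcal C$, and argue by descending induction on $b$. For $b=D$ the class is a single subgroup, and one move suffices. Let $b<D$. By the two facts, a move with pivot in $\mathcal C$ never puts a member into an unoccupied $\sim_{b+1}$-class contained in $\mathcal C$. Only finitely many of these smaller classes are occupied, and by induction we empty them one after another. The case $b=1$ is the lemma.
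\end{proof}

\begin{lemma}\label{elimination}
Let $W_0\leq G$ be connected. Suppose that $f\in V[W_0,\rho]$ lies in a sum of spaces $V[W]$ with $W\leq G$ and $W\not\leq W_0$. Let $M$ be the stabilizer of the pair $(W_0,\rho)$ under conjugation by $G$, and put $V'=\bigoplus_{\rho'\neq\rho}V[W_0,\rho']$. Then
\[
f\in V'+\sum_jV[W_j]
\]
for finitely many connected $W_j\leq G$ with $W_j\not\leq W_0$ and $[W_j:W_j\cap M]<\infty$.
\end{lemma}

\begin{proof}
The group $M$ contains $W_0$. It is internal, since it consists of the elements of $G$ which normalize $W_0$ and $\ker\rho$ and induce one of a given set of automorphisms of the finite group $W_0/\ker\rho$.

Call a finite set $\mathcal S$ of connected subgroups of $G$ \emph{admissible} if none of its members is contained in $W_0$ and $f\in V'+\sum_{W\in\mathcal S}V[W]$. By assumption an admissible set exists.

\textbf{One move.} Let $\mathcal S$ be admissible, let $P\in\mathcal S$ satisfy $[P:P\cap M]=\infty$, and let $T\leq P$ be internal of finite index. We claim that for some $h\in T$ the set
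\[
\mathcal S'=\{W,\ hWh^{-1}:W\in\mathcal S,\ W\neq P\}\cup\big(\{hW_0h^{-1}\}\setminus\{W_0\}\big)
\]
is admissible. Write $f=f'+\sum_{W\in\mathcal S}f_W$ with $f'\in V'$ and $f_W\in V[W]$, and shrink $T$ so that it fixes $f_P$. We require the following of $h\in T$:
\begin{enumerate}
\item $hWh^{-1}\not\leq W_0$ for each $W\in\mathcal S$;
\item $h$ does not carry $(W_0,\rho')$ to $(W_0,\rho)$, where $\rho'$ is $\rho$ or one of the finitely many types occurring in $f'$.
\end{enumerate}
Each condition in (1) excludes a closed subset of $P$ which does not contain $1$. Each condition in (2) excludes at most one coset of $P\cap M$. By Lemma \ref{generic} such an $h$ exists, and
\[
f=hf+f'-hf'+\sum_{W\neq P}(f_W-hf_W).
\]
If $h$ normalizes $W_0$, then $hf,hf'\in V'$ by (2). Otherwise they lie in $V[hW_0h^{-1}]$, and $hW_0h^{-1}\not\leq W_0$ since the two groups are connected of the same dimension. This proves the claim.

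\textbf{Descending to $M$.} Put $M_a=M(\Gamma_a\cap G)$. These are internal subgroups, with $M_1=G$, $M_D=M$ and $M_{a+1}\triangleleft M_a$. Write $W\preceq M_a$ if $[W:W\cap M_a]<\infty$. Suppose that all members of an admissible set satisfy $W\preceq M_a$, and call a member \emph{active} if $W\not\preceq M_{a+1}$.

Any active member $P$ may be used in the move above, with $T=P\cap M_a$. Conjugation by $h\in M_a$ preserves both $\preceq M_a$ and $\preceq M_{a+1}$. Moreover $hW_0h^{-1}\leq M_{a+1}$, so this group is not active. Hence the active members evolve exactly as in Lemma \ref{game}, and we can reach an admissible set with no active members. Doing this for $a=1,\dots,D-1$ proves the lemma.
\end{proof}

\subsection{Proof of the distributive law}

In characteristic $p$ we will finish by averaging over finite subgroups. In characteristic $0$ the following lemma takes the place of averaging.

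\begin{lemma}\label{normal}
Suppose that $F$ has characteristic $0$. Then \eqref{dist} holds when $W_0,\dots,W_r$ are normal subgroups of a connected group $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{generation}, $W_i\vee W_j=W_iW_j$, which is again normal in $G$. We prove by induction on $r$, for all such families, that
\[
\Big(\sum_{j=1}^rV^{W_j}\Big)^{W_0}=\sum_{j=1}^rV^{W_0W_j}
\quad\text{and}\quad
H^i\Big(W_0;\sum_{j=1}^rV^{W_j}\Big)=0\ \text{ for }i>0.
\]
Let $r=1$. The first assertion is clear. The $W_0$-module $V^{W_1}$ is a product of modules coinduced from the trivial module of $W_0\cap W_1$. This closed subgroup has a central series whose factors are $\mathbb Q$-vector spaces, so it has no $\F_\ell$-cohomology in positive degrees. Shapiro's lemma gives the second assertion.

For $r>1$, the first assertion for $r-1$, with $W_r$ in the role of $W_0$, gives an exact sequence of $G$-modules
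\[
0\to\sum_{j=1}^{r-1}V^{W_rW_j}\to V^{W_r}\oplus\sum_{j=1}^{r-1}V^{W_j}\to\sum_{j=1}^rV^{W_j}\to0.
\]
By induction the first two terms have no higher $W_0$-cohomology. Hence neither does the third, and the sequence stays exact on taking $W_0$-invariants. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distributive}]
We prove \eqref{dist} for connected subgroups of a connected group $G$, by induction on $\dim G$. For each connected $W\leq G$, put
\[
V^+[W]=\sum_{W<W'\leq G}V[W'],
\]
and choose a linear complement $V_W$ to $V^+[W]$ in $V[W]$. By descending induction on dimension, $V[W]=\sum_{W\leq W'\leq G}V_{W'}$. It suffices to show that the sum of all the $V_W$ is direct. For then both sides of \eqref{dist} are the sum of those $V_W$ for which $W$ contains $W_0$ and at least one of $W_1,\dots,W_r$.

Suppose, to the contrary, that $\sum_{W\in\mathcal S}f_W=0$, where $\mathcal S$ is finite and non-empty and $0\neq f_W\in V_W$. If $W_0$ is minimal in $\mathcal S$, then $f_{W_0}$ belongs to
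\[
\Sigma=\sum_{W\leq G,\ W\not\leq W_0}V[W].
\]
We obtain a contradiction by showing that $f_{W_0}\in V^+[W_0]$ for some minimal $W_0$.

\textbf{Characteristic $p$.} Take any minimal $W_0$. Since $\Sigma$ is $W_0$-invariant, it contains each isotypic component $f\in V[W_0,\rho]$ of $f_{W_0}$. Lemma \ref{elimination} gives $f=f'+\sum_jf_j$, with $f'\in V'$ and $f_j\in V[W_j]$.

We construct an $M$-equivariant projection $\pi:V\to V[W_0,\rho]$. The group $S=\ker\rho$ is normal in $M$, and $M$ is a locally finite $p$-group. So the finite subgroups $\Phi\leq M$ form a directed set. Choose an ultrafilter on it containing all the sets $\{\Phi:\Phi\geq\Phi_0\}$, and for $v\in V$ put
\[
(\pi_0v)(x)=\lim_\Phi\frac1{|\Phi\cap S|}\sum_{g\in\Phi\cap S}v(xg).
\]
The limit exists because $\F_\ell$ is finite. Averaging over $\Phi\cap S$ commutes with $\Phi$, so $\pi_0$ is an $M$-equivariant projection onto $V^S$. Let $\pi$ be $\pi_0$ followed by the $\rho$-isotypic projection for the finite group $W_0/S$. This last projection commutes with $M$, since $M$ fixes $\rho$.

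Since $\pi$ is $W_0$-equivariant, it vanishes on $V'$. Thus $f=\sum_j\pi f_j$. The vector $\pi f_j$ is fixed by $S$ and by an internal subgroup $S_j\leq W_j\cap M$ of finite index in $W_j$. The group $S_j$ is dense in $W_j$ and the normalizer of $W_0$ is closed, so $W_j$ normalizes $W_0$. By counting, the internal subgroup $SS_j$ has finite index in $W_0W_j$. By Lemma \ref{generation}, the latter has finite index in $W_0\vee W_j$. Therefore $\pi f_j\in V[W_0\vee W_j]\subseteq V^+[W_0]$, as required.

\textbf{Characteristic $0$.} Suppose first that some minimal $W_0\in\mathcal S$ is not normal in $G$. Its normalizer $M$ in $G$ is connected, of smaller dimension than $G$. In Lemma \ref{elimination} we have $V'=0$, and we get $f_{W_0}\in\sum_jV[W_j]$ with $W_j\leq M$ and $W_j\not\leq W_0$. The induction hypothesis for $M$ gives $f_{W_0}\in\sum_jV[W_0\vee W_j]\subseteq V^+[W_0]$.

Otherwise all the minimal members $W_0,\dots,W_r$ of $\mathcal S$ are normal in $G$. Let $f^+\in V^+[W_0]$ be the sum of the $f_W$ with $W>W_0$. A member of $\mathcal S$ not containing $W_0$ contains some $W_j$ with $j\geq1$. Hence
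\[
f_{W_0}+f^+\in V[W_0]\cap\sum_{j=1}^rV[W_j],
\]
and this space lies in $V^+[W_0]$ by Lemma \ref{normal}.
\end{proof}

\section{New coboundary expanders}\label{cobound}

We now turn the distributive law into vanishing of cohomology. The passage from a common adapted basis to exactness, in Step 3 below, is standard in the theory of Koszul algebras \cite[Chapter 1]{PP}.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that the theorem fails for $D,m$. By Lemma \ref{averaging}, for every $\nu$ there is a $D$-unipotent complex $X_\nu$ over $\F_{q_\nu}$, with $q_\nu\geq\nu$ prime to $m$, which is a $1/\nu$-local spectral expander and has no cone function of radius at most $\nu$. Passing to a subsequence, we may assume that all $X_\nu$ have the same type set $I$, of size $d+1$. By Lemma \ref{compactness} it suffices to prove that $\widetilde H^k(X^*;\F_\ell)=0$ for $k<d$ and each prime $\ell\mid m$.

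We use the notation of Section \ref{invariant}. Let $U_i\leq\Gamma$ be the ultraproduct of the groups $U_{i,\nu}$. It is the image of a polynomial map $F^D\to\Gamma$, so it is definable and irreducible. By Lemma \ref{generation}, the group $K_J=\langle U_j:j\in J\rangle$ is the ultraproduct of the $K_{J,\nu}$, and it has finite index in the connected group $W_J=\overline{K_J}$. In particular, the faces of $X^*$ of cotype $J$ are the cosets $K_I/K_J$.

\textbf{Step 1: decomposing $V$.} The space $\sum_{J'\supsetneq J}V[W_{J'}]$ is a submodule of the semisimple $W_J$-module $V[W_J]$. Choose a $W_J$-invariant complement $Z_J$. Then $V[W_J]=\sum_{J'\supseteq J}Z_{J'}$.

The sum of all the $Z_J$ is direct. Indeed, if $\sum_Jz_J=0$ with $z_J\in Z_J$, and $J$ is minimal with $z_J\neq0$, then Theorem \ref{distributive} gives
\[
z_J\in V[W_J]\cap\sum_{J'\not\subseteq J}V[W_{J'}]=\sum_{J'\not\subseteq J}V[W_{J\cup J'}],
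\]
which is a contradiction. Since $V[W_\emptyset]=V$ and $V^{U_i}\subseteq V[W_{\{i\}}]$, we obtain
\begin{equation}\label{decomp}
V=\bigoplus_JZ_J,\qquad V^{U_i}=\bigoplus_{J\ni i}Z_J^{U_i}.
\end{equation}

\textbf{Step 2: an adapted basis.} Each vector of $Z_J$ lies in a submodule on which $W_J$ acts through a finite group $W_J/S$, where $S$ is internal and the order is prime to $\ell$. So for $i\in J$, averaging over the image of $U_i$ defines a projection $e_i:Z_J\to Z_J^{U_i}$. We claim that these projections commute.

Let $i,j\in J$ be distinct, and let $Q$ be the image of $K_{\{i,j\}}$ in $W_J/S$. For almost all $\nu$, the group $Q$ is a quotient of $K_{\{i,j\},\nu}$, compatibly with the images of $U_i$ and $U_j$. The link of a face of cotype $\{i,j\}$ in $X_\nu$ is the bipartite graph of the cosets of $U_{i,\nu}$ and $U_{j,\nu}$ in $K_{\{i,j\},\nu}$. Its spectral bound says that $\|e_ie_j-e\|\leq1/\nu$ in the complex regular representation of that group, where $e$ averages over the whole group. The same bound therefore holds in the regular representation of $Q$. As $Q$ is fixed and $\nu\to\infty$, we get $e_ie_j=e=e_je_i$ in $\Z[1/|Q|][Q]$. Reduction modulo $\ell$ proves the claim.

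Diagonalizing the commuting projections on each $Z_J$ and using \eqref{decomp}, we find a basis of $V$ such that every $V^{U_i}$ is spanned by a subset of it.

\textbf{Step 3: exactness.} Consider the complex
\[
0\to V^{K_I}\to\bigoplus_{|J|=d}V^{K_J}\to\dots\to\bigoplus_{|J|=1}V^{K_J}\to V\to0,
\]
whose maps are alternating sums of inclusions. It is a product of copies of the augmented cochain complex of $X^*$, one for each coset of $K_I$ in $\Gamma$.

For a basis vector $v$, let $J(v)=\{i:v\in V^{U_i}\}$. The space $V^{K_J}=\bigcap_{j\in J}V^{U_j}$ is spanned by the $v$ with $J\subseteq J(v)$. So the complex is a direct sum over the basis vectors, and the summand of $v$ has one generator for each subset of $J(v)$. Up to signs and indexing, this summand is the augmented chain complex of the simplex on $J(v)$. It is exact if $J(v)\neq\emptyset$, and it is concentrated in the last term otherwise. Thus $\widetilde H^k(X^*;\F_\ell)=0$ for $k<d$.
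\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The group $K_{\{1,\dots,n\}}$ acts faithfully on $(\F_q[t]/(t^{n+1}))^{n+1}$. This embeds it in $\Unip_D(\F_q)$ with $D=(n+1)^2$, and each $U_i$ becomes the image of an affine map. Hence $L_{n,q}$ and its links are $D$-unipotent. They are $\frac1{\sqrt q-n}$-local spectral expanders, so Theorem \ref{general} applies with $m=|\Lambda|$ once $q$ is large.
\end{proof}

\section{New cosystolic and topological expanders}\label{cosys}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, for large $q$ prime to $|\Lambda|$, the links of all non-empty faces of $X^{(s)}_{n,q}$ are $\varepsilon'$-coboundary expanders over $\Lambda$, with $\varepsilon'$ independent of $q$ and $s$. Let $\lambda,\varepsilon,\mu$ be given by Theorem \ref{criterion}, and enlarge $q_0$ so that $0<\frac1{\sqrt{q_0}-n}\leq\lambda$.
\end{proof}

\begin{corollary}\label{overlap}
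For every $n\geq3$ and every large odd prime power $q$, there is $c>0$ with the following property. For every $s>n+1$ and every continuous map $Y^{(s)}_{n,q}\to\mathbb R^{n-1}$, some point lies in the images of at least a $c$-fraction of the $(n-1)$-faces.
\end{corollary}

\begin{proof}
By \cite[Theorem 8]{DKW}, cosystolic expansion over $\F_2$ implies topological overlapping, provided that the faces meeting any given face have small enough total weight. The degree is bounded, so this holds for large $s$. The finitely many other values of $s$ affect only the constant.
\end{proof}

The same proof applies to the complexes of O'Donnell and Pratt \cite{OP}. Let $\Phi$ be an irreducible root system of rank $n\geq3$, and let $p>3$ be prime. Their complexes are defined as in Section \ref{construction}, inside the universal Chevalley group of type $\Phi$ over the field $\F_p[t]/(f)$, where $\deg f=s$. The groups $U_i$ are $\{x_{\alpha_i}(a+bt):a,b\in\F_p\}$, for certain roots $\alpha_0,\dots,\alpha_n$, any $n$ of which are linearly independent. They prove that, for large $s$ and $p$, the action on facets is simply transitive, the degree is bounded independently of $s$, and the complex is a $\lambda(p)$-local spectral expander with $\lambda(p)\to0$ as $p\to\infty$.

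\begin{corollary}
For every such $\Phi$ and every finite abelian group $\Lambda$, there are $\varepsilon,\mu>0$ such that for all large $p$ and $s$ the $(n-1)$-skeletons of these complexes are $(\varepsilon,\mu)$-cosystolic expanders over $\Lambda$.
\end{corollary}

\begin{proof}
A vertex stabilizer is generated by $n$ of the $U_i$. The corresponding roots lie in a positive system, so in a fixed faithful representation this group is unitriangular for a suitable ordering of a weight basis. By the Chevalley commutator formula, its entries are polynomials in $t$ of degree less than some $h=h(\Phi)$. For $s\geq h$, it is therefore isomorphic to the group with the same generators over $\F_p[t]$, and also to the one over $\F_p[t]/(t^h)$. Restricting scalars to $\F_p$ shows that the vertex links are $D$-unipotent for some $D=D(\Phi)$. Now apply Theorems \ref{general} and \ref{criterion}.
\end{proof}

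\section{Failure of expansion in the defining characteristic}\label{failure}

In this section $q$ is an arbitrary power of $p$.

\subsection{Homology in the four dimensional link}

\begin{proposition}\label{five}
There is $j\leq3$ such that $\widetilde H_j(L_{5,q};\F_p)\neq0$.
\end{proposition}

Put $\Bbbk=\F_q$. Tensor products and homology are taken over $\Bbbk$. We identify polynomials of degree at most $a$ with the space $R_a$ of forms of degree $a$ in $x,y$, and put $R_a=0$ for $a<0$. Then $U=K_{\{1,\dots,5\}}$ is the group of unitriangular matrices, indexed by $0,\dots,5$, with $(a,b)$ entry in $R_{b-a}$.

For $1\leq i\leq5$, let $\pi_i:U\to U$ replace the entries $(a,b)$ with $a<i\leq b$ by zero. The $\pi_i$ are commuting retractions onto the five vertex stabilizers. We use the same letters for the induced maps on homology.

\begin{lemma}\label{retract}
If $\widetilde H_j(L_{5,q})=0$ for all $j\leq3$, then $\prod_{i=1}^5(1-\pi_i)=0$ on $H_4(U)$.
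\end{lemma}

\begin{proof}
In the bar construction $BU$, let $B$ be the union of the subcomplexes $B(\pi_iU)$. Its preimage $\widetilde B$ in $EU$ is covered by contractible subcomplexes, one for each coset of each $\pi_iU$. Their non-empty intersections are contractible, and the nerve of the cover is $L_{5,q}$.

The hypothesis therefore says that the complex $C_*(EU,\widetilde B)$ of free $\Bbbk U$-modules is exact in degrees at most $4$. So is its complex of coinvariants, and hence $H_4(B)\to H_4(BU)$ is onto. But $\prod_i(1-\pi_i)$ kills every chain of $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five}]
By Lemma \ref{retract}, it suffices to find a non-zero class $\zeta\in H_4(U)$ which is killed by every $\pi_i$.

\textbf{Step 1: the class $\zeta$.} Let $H',H''\leq U$ be the subgroups of matrices supported on the index sets $\{0,1,3\}$ and $\{2,4,5\}$. They generate a direct product $H=H'\times H''$.

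Replacing the space $R_3$ of $(0,3)$ entries by $R_1\otimes R_2$ gives a central extension of $H'$. Its kernel is the kernel of the multiplication $R_1\otimes R_2\to R_3$, which we identify with $R_1$ by
\begin{equation}\label{kernel}
v\mapsto x\otimes yv-y\otimes xv.
\end{equation}
Let $\theta'\in H^2(H';R_1)$ be the class of this extension. The matrices $1+xE_{0,1}+x^2E_{1,3}$ and $1+yE_{0,1}+xyE_{1,3}$ commute, so they define a torus class $T'\in H_2(H')$. The commutator of their lifts is $\pm(x\otimes xy-y\otimes x^2)$, which means that $\theta'(T')=\pm x$.

Put $\zeta'=(1-\pi_1)(1-\pi_2)T'\in H_2(H')$. The extension splits over $\pi_1H'$ and over $\pi_2H'$, so $\theta'(\zeta')=\pm x$. Since $\pi_2=\pi_3$ on $H'$, the class $\zeta'$ is killed by $\pi_1,\pi_2,\pi_3$.

In the same way, $R_2\otimes R_1\to R_3$ defines $\theta''\in H^2(H'';R_1)$, with the kernel parametrized by $v\mapsto vx\otimes y-vy\otimes x$. The commuting pair $1+xyE_{2,4}+xE_{4,5}$ and $1+y^2E_{2,4}+yE_{4,5}$ yields a class $\zeta''\in H_2(H'')$ which is killed by $\pi_4,\pi_5$ and satisfies $\theta''(\zeta'')=\pm y$.

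Let $\zeta$ be the image of $\zeta'\times\zeta''$ in $H_4(U)$. It is killed by all the $\pi_i$. To show that $\zeta\neq0$, we construct $\omega\in H^4(U;\Bbbk)$ with
\begin{equation}\label{omega}
\omega|_H=\pm\theta'_x\theta''_y\pm\theta'_y\theta''_x,
\end{equation}
where subscripts denote coordinates in the basis $x,y$. This gives $\omega(\zeta)=\pm1$. We work in the derived category of $\Bbbk U$-modules, where $[1]$ shifts a module to homological degree $1$.

\textbf{Step 2: resolving the off-diagonal block.} Write $g\in U$ in $3\times3$ blocks as $\left(\begin{smallmatrix}g_L&b(g)\\0&g_R\end{smallmatrix}\right)$. Let $N$ be the space of upper right blocks, with the action $g\cdot b=g_Lbg_R^{-1}$. Then $c(g)=b(g)g_R^{-1}$ is a $1$-cocycle with values in $N$.

For $a=1,2$, let $P_a=\bigoplus_{i=0}^2R_{a-i}$, a module of columns under multiplication by $g_L$. For $b=3,4$, let $Q_b=\bigoplus_{j=3}^5R_{j-b}$, a module of rows under multiplication by $g_R^{-1}$. Multiplication of forms defines two complexes in homological degrees $1$ and $0$,
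\[
C=[P_1\otimes R_1\to P_2],\qquad C'=[R_1\otimes Q_4\to Q_3].
\]
Put $\xi=x\otimes y-y\otimes x$. Then $H_0(C)=\Bbbk$ lies in row $2$, and $H_1(C)=\Bbbk\xi$ lies in row $0$. Likewise $H_0(C')=\Bbbk$ lies in column $3$, and $H_1(C')=\Bbbk\xi$ lies in column $5$. The group $U$ acts trivially on all four. Consider the subcomplex
\[
\widetilde N=\big[(P_1\otimes\xi\otimes Q_3)\oplus(P_2\otimes\xi\otimes Q_4)\to P_2\otimes R_1\otimes Q_3\big]\ \subseteq\ C\otimes R_1\otimes C'.
\]

We claim that multiplication is a quasi-isomorphism $\widetilde N\to N$. In position $(2-a,3+b)$ we have to check exactness of the complex
\[
0\to(R_{a-1}\otimes R_b)\oplus(R_a\otimes R_{b-1})\to R_a\otimes R_1\otimes R_b\to R_{a+b+1}\to0.
\]
Write $x',y'$ for the variables of the last tensor factor, and take coordinates in the middle factor $R_1$. The first map becomes $(f,h)\mapsto(-yf+y'h,\ xf-x'h)$. It is injective because $xy'-x'y\neq0$. The second map is onto, and the dimensions satisfy $2(a+1)(b+1)-a(b+1)-(a+1)b=a+b+2$. This proves the claim.

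We thus have a morphism $N\simeq\widetilde N\to C\otimes R_1\otimes C'$. It carries $c$ to a class $\gamma\in H^1(U;C\otimes R_1\otimes C')$, with coordinates $\gamma_x,\gamma_y\in H^1(U;C\otimes C')$.

\textbf{Step 3: the class $\omega$.} The complex $C$ lies in a triangle $\Bbbk[1]\to C\to\Bbbk\xrightarrow{\beta}\Bbbk[2]$. Taking $\Bbbk$-duals changes a morphism between shifts of the trivial module only by a shift and a sign. So $C^\vee[1]$ lies in a triangle of the same shape, with class $\pm\beta$. Hence there is an isomorphism $C\to C^\vee[1]$ inducing $\pm1$ on both homology groups. Its adjoint is a morphism
\[
\kappa:C\otimes C\to\Bbbk[1]
\]
which induces $\pm1$ on $H_1(C)\otimes H_0(C)$ and on $H_0(C)\otimes H_1(C)$. Define $\kappa'$ for $C'$ in the same way, and put
\[
\omega=(\kappa\otimes\kappa')_*(\gamma_x\cup\gamma_y)\in H^2(U;\Bbbk[2])=H^4(U;\Bbbk).
\]

\textbf{Step 4: restriction to $H$.} For $g\in H$, the only off-diagonal entries of $g_L$ and $g_R$ are in positions $(0,1)$ and $(4,5)$. So over $H$ the complexes split by rows and by columns:
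\[
C=C_{01}\oplus C_2\simeq\Bbbk[1]\oplus\Bbbk,\qquad C'=C'_3\oplus C'_{45}\simeq\Bbbk\oplus\Bbbk[1].
\]
The objects $N$ and $\widetilde N$ split into the four corresponding blocks. We have $c|_H=c'+c''$. Here $c'$ is a cocycle of $H'$ with values in the block $N'$ formed by rows $0,1$ and column $3$, and $c''$ is a cocycle of $H''$ with values in the block formed by row $2$ and columns $4,5$.

The quotient of $C_{01}\otimes R_1\otimes C'_3\simeq R_1[1]$ by the corresponding block of $\widetilde N$ is $P_1\otimes(R_1\otimes R_1/\Bbbk\xi)=P_1\otimes R_2$, placed in degree $1$. Therefore the morphism $N'\to R_1[1]$ is, up to sign, the class of the extension
\[
0\to R_1\to P_1\otimes R_2\to N'\to0,
\]
whose first map is \eqref{kernel} and whose second map is multiplication. It carries $c'$ to the obstruction to lifting $c'$ to $P_1\otimes R_2$. This obstruction is $\pm\theta'$, since $(P_1\otimes R_2)\rtimes R_1\to N'\rtimes R_1=H'$ is the central extension of Step 1. Symmetrically, $c''$ is carried to $\pm\theta''$. Thus $\gamma|_H=\pm\theta'\pm\theta''$, where $\theta'$ lies in the summand $C_{01}\otimes R_1\otimes C'_3$ and $\theta''$ lies in the summand $C_2\otimes R_1\otimes C'_{45}$.

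The restriction of $\kappa$ to $C_{01}\otimes C_{01}\simeq\Bbbk[2]$ is zero, because $H^{-1}(H;\Bbbk)=0$. Likewise $\kappa'$ vanishes on $C'_{45}\otimes C'_{45}$. On the mixed summands, $\kappa$ and $\kappa'$ are morphisms $\Bbbk[1]\to\Bbbk[1]$, so they are the scalars $\pm1$ induced on homology. Expanding $\gamma_x\cup\gamma_y$ now gives \eqref{omega}.
\end{proof}

\subsection{Non-trivial cocycles of bounded support}

The next lemma carries cohomology from a link to the whole complex. We fix $e$ with $1<p^e\leq q$.

\begin{lemma}\label{propagate}
Let a finite group $G$ act simply transitively on the facets of a partite complex $X$. Let $\tau$ be the face of cotype $J$ of a facet $\sigma_0$, with stabilizer $K$, and let $U_i$ be the stabilizer of the face of $\sigma_0$ of cotype $\{i\}$. Suppose that $\Delta\leq G$ is normalized by $K$, that $\Delta\cap K=1$, and that $q$ divides $|\Delta\cap U_i|$ for every $i\notin J$.

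If $\widetilde H^j(X_\tau;\Z/p^e)\neq0$, then $X$ has a $\Z/p^e$-valued cocycle of degree $j+|\tau|$ which is supported on faces containing $\tau$ and is not a coboundary.
\end{lemma}

\begin{proof}
The ring $\Z/p^e$ is self-injective, so there are a $j$-cocycle $\phi$ and a $j$-cycle $z$ of $X_\tau$ with $\phi(z)\neq0$. Put $\psi(\tau*\sigma)=\phi(\sigma)$, and let $\psi$ vanish on faces not containing $\tau$. Then $\psi$ is a cocycle. Consider the chain
\[
\widehat z=\sum_{\delta\in\Delta}\delta(\tau*z).
\]
Every face in $\partial(\tau*z)=(\partial\tau)*z$ lies in a facet $g\sigma_0$ with $g\in K$, and misses some type $i\notin J$. It is therefore fixed by $g(\Delta\cap U_i)g^{-1}\leq\Delta$. So the sum of its $\Delta$-translates is divisible by $q$, and $\partial\widehat z=0$ over $\Z/p^e$.

On the other hand, $\delta\tau\neq\tau$ for $1\neq\delta\in\Delta$. Since the action preserves types, $\psi(\widehat z)=\phi(z)\neq0$. Hence $\psi$ is not a coboundary.
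\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $\Lambda=\Z/p^e$. By Proposition \ref{five} and the K\"unneth formula, the join of $r$ copies of $L_{5,q}$ has non-zero reduced $\F_p$-homology in some degree at most $4r-1$. Let $j$ be the lowest such degree. By the universal coefficient theorem, the integral homology in degree $j$ maps onto $\Z/p$. So the join has non-zero cohomology over $\Z/p^e$ in degree $j$.

\textbf{The links.} Take $X=L_{n,q}$ and $J=\{1,\dots,5\}$. Then $X_\tau=L_{5,q}$ and $|\tau|=n-5$. Let $\Delta$ be the kernel of the retraction of $K_{\{1,\dots,n\}}$ onto its upper left $6\times6$ block $K_J$. It contains $U_i$ for every $i>5$. Lemma \ref{propagate} gives a non-zero class in degree at most $3+(n-5)=n-2$.

\textbf{The global complexes.} Take $X=X^{(s)}_{n,q}$ and $J=\bigcup_{a=0}^{r-1}\{6a+1,\dots,6a+5\}$. Then $K_J$ is block diagonal, with $r$ blocks of size $6$ and all other blocks of size $1$. The link $X_\tau$ is the join of $r$ copies of $L_{5,q}$. The number of blocks is
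\[
b=|\tau|=n+1-5r\geq6.
\]
Label the blocks in cyclic order by $\Z/b$. Let $\langle\alpha,\beta\rangle\in\{1,\dots,b\}$ be the representative of $\beta-\alpha$, and let $\mathfrak a$ be the set of matrices over $\F_q[t]/(t^s)$ whose $(\alpha,\beta)$ block is divisible by $t^{\langle\alpha,\beta\rangle}$. Since $\langle\alpha,\beta\rangle+\langle\beta,\gamma\rangle\geq\langle\alpha,\gamma\rangle$, the set $\mathfrak a$ is a nilpotent ring. It is stable under multiplication by block diagonal matrices. Thus
\[
\Delta=G^{(s)}\cap(1+\mathfrak a)
\]
is a subgroup normalized by $K_J$. For $i\notin J$ it contains the group $\{1+atE_{i-1,i}:a\in\F_q\}$ of order $q$. The diagonal blocks of an element of $\Delta$ are congruent to the identity modulo $t^b$, while the entries of $K_J$ have degree at most $5<b$. Hence $\Delta\cap K_J=1$.

Lemma \ref{propagate} gives a non-trivial cocycle in the degree $k=j+b\leq n-r$, which does not depend on $s$. Its weight is at most the proportion of facets containing $\tau$. This proportion is $|K_J|/|G^{(s)}|$, which tends to $0$.
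\end{proof}

\end{document}
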